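\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\title{\bf On an Elementary Proof of Quasi-static Cloaking\\ by Anomalous Localized Resonance in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of H.~Li, J.~Li and H.~Liu on cloaking due to anomalous localized resonance in three dimensions. The energy blow-up follows from a single transmission relation on the outer sphere. This relation does not involve the core, so one argument covers a concentric core, an arbitrary core and no core. The localization of the field follows from the fact that the real part of a $2\times2$ determinant is a sum of squares. We also find the sharp radius beyond which the field stays bounded.
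\end{abstract}

\section{Introduction}

The subject of this note is cloaking due to anomalous localized resonance (CALR) for the quasi-static equation in $\R^3$. Write $B_t=\{|x|<t\}$, and fix $0<r_i<r_e$ and a measurable set $\Sigma\subset B_{r_i}$, possibly empty. The core, the shell and the matrix have permittivity
\begin{equation}\label{eq:eps}
\epsilon(x)=\begin{cases}
\epsilon_c(x), & x\in\Sigma,\\
-s, & x\in B_{r_e}\setminus\Sigma,\\
1, & x\notin B_{r_e}.
\end{cases}
\end{equation}
Here $1\le s\le2$, and $\epsilon_c$ is a bounded, measurable, real symmetric and uniformly positive definite matrix field. For a loss $0<\eta\le1$ put $\epsilon_\eta=\epsilon+i\eta\chi_D$, where $D$ is either the shell or $\R^3$. The source $f\in H^{-1}(\R^3)$ has compact support in $\{|x|>r_e\}$; this allows $L^2$ densities in a volume or on a sphere. The field and the dissipated energy are given by
\begin{equation}\label{eq:pde}
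\nabla\cdot(\epsilon_\eta\nabla u_\eta)=f,\qquad u_\eta=O(|x|^{-1})\ \text{at infinity},\qquad
E_\eta=\frac\eta2\int_D|\nabla u_\eta|^2\,dx.
\end{equation}
The real part of $(\eta/4-i)\epsilon_\eta$ is uniformly positive, so the Lax--Milgram lemma in $\dot H^1(\R^3)$ gives a unique solution. One speaks of anomalous localized resonance (ALR) when $E_\eta\to\infty$ as $\eta\to0$. One speaks of CALR when, in addition, $u_\eta/\sqrt{E_\eta}\to0$ outside some ball.

The resonance was discovered in \cite{NMM} and related to cloaking in \cite{MN}. In the plane, with $s=\epsilon_c=1$, it is governed by the critical radius
\[
r_*=\sqrt{r_e^3/r_i}.
\]
Ammari et al.\ \cite{A1} treated this case spectrally, and Kohn et al.\ \cite{KLSW} treated it variationally. Nguyen \cite{Ng} extended the theory to doubly complementary media, and Alexopoulos \cite{Al} recently obtained sharp localization results for planar shells with loss-dependent detuning. In $\R^3$, concentric spheres with fixed permittivities do not in general produce CALR \cite{A2}. Li, Li and Liu \cite{LLL} recovered it by taking $s=1+1/n$ and letting $n$ grow as $\eta\to0$. Their main theorem \cite[Theorem 3.1]{LLL} has $\Sigma=B_{r_i}$, $\epsilon_c=s^2$, loss in the shell only, and a source inside the critical radius. It states that $E_\eta\to\infty$ along a sequence of values of $n$, while $u_\eta$ stays bounded for $|x|>r_*$. Their proof computes all the coefficients of the field. A second construction \cite[Theorem 2.3]{LLL} gives ALR for an arbitrary core and is proved with the dual variational principle of \cite{KLSW}.

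Our aim is to prove both theorems from two observations. First, the transmission conditions on $\partial B_{r_e}$ give one linear relation in each degree, and the triangle inequality applied to it in degree $n$ gives the blow-up. No variational principle, trial function or estimate in the core is needed. Second, when $\epsilon_c=s^2$, the determinant of this relation and its analogue on $\partial B_{r_i}$ has a real part that is a sum of squares. This one inequality controls all degrees, uniformly in $n$ and $\eta$.

The structures are those of \cite{LLL}, the separation of variables follows \cite{A1,A2,LLL}, and the determinant is the common denominator of the formulas in \cite[Section 3]{LLL}. Our outer relation can also be read as Green's identity against the plasmon waves that serve as trial functions in \cite{KLSW,LLL}. The idea that the outer interface alone can force blow-up appears in \cite[Theorem 1.2]{Ng}, for complementary media and with a proof by reflection and a three spheres inequality.

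Two points in the statement of \cite[Theorem 3.1]{LLL} need care. Its proof uses that the Newtonian potential of $f$ has no harmonic continuation to $B_{r_*}$, and this has to be a hypothesis. Also, that proof gives boundedness only for $|x|>r_e^2/r_i$, and with the coupling of $n$ and $\eta$ chosen there the field can be unbounded outside $B_{r_*}$. We obtain the stated region $|x|>r_*$ by changing the coupling. Both points are explained after Theorem~\ref{thm:main}.

Section~\ref{sec:alr} proves the lower bound on the energy and applies it to the structures with no core and with an arbitrary core. Section~\ref{sec:calr} proves the upper bounds and the main theorem, and ends with three non-resonance statements that follow from the same formulas.

\section{ALR from the outer interface}\label{sec:alr}

After a dilation we may assume that $r_e=1$, so that
\[
r_i=\rho\in(0,1),\qquad r_*=\rho^{-1/2}.
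\]
Write $x=r\hat x$ with $r=|x|$. Let $H_k$ be the space of spherical harmonics of degree $k$, with the $L^2(\mathbb S^2)$ norm $\|\cdot\|$. By the addition theorem, $\sup|Y|\le\sqrt{(2k+1)/4\pi}\,\|Y\|$ for $Y\in H_k$. The Newtonian potential $F=-(4\pi|x|)^{-1}*f$ is harmonic near $\overline{B_1}$, where
\[
F=\sum_{k\ge0}r^kg_k(\hat x),\qquad g_k\in H_k.
\]
Set
\begin{equation}\label{eq:q}
\gamma_k=\|g_k\|,\qquad \frac1q=\limsup_{k\to\infty}\gamma_k^{1/k}.
\end{equation}
Then $q\in(1,\infty]$ is the radius of the largest ball $B_q$ to which $F|_{B_1}$ continues harmonically. The letters $c,C$ denote positive constants independent of $k$, $n$ and $\eta$.

In the annulus $\rho<r<1$ we have $\epsilon_\eta=\sigma:=-s+i\eta$. For $r>1$ we have $\epsilon_\eta=m$, where $m$ is $1$ or $1+i\eta$ according to $D$. Whatever the core may be,
\begin{equation}\label{eq:exp}
u_\eta=\sum_{k\ge0}\bigl(r^ka_k+r^{-k-1}b_k\bigr)\quad(\rho<r<1),\qquad
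u_\eta=\frac Fm+\sum_{k\ge0}r^{-k-1}d_k\quad(r>1),
\end{equation}
with $a_k,b_k,d_k\in H_k$. For $r$ near $1$, the component $v(r)\in H_k$ of $u_\eta$ is a weak solution of $(r^2\epsilon_\eta v')'=k(k+1)\epsilon_\eta v$. Hence $v$ and $\epsilon_\eta v'$ are continuous at $r=1$:
\begin{equation}\label{eq:trans}
a_k+b_k=g_k/m+d_k,\qquad \sigma\bigl(ka_k-(k+1)b_k\bigr)=kg_k-(k+1)md_k.
\end{equation}
Eliminating $d_k$ gives the \emph{outer relation}
\begin{equation}\label{eq:outer}
\alpha_ka_k+(k+1)(m-\sigma)b_k=(2k+1)g_k,\qquad \alpha_k:=k\sigma+(k+1)m.
\end{equation}
By Green's formula, the $k$th component contributes $\bigl[r^2\langle v',v\rangle\bigr]_\rho^1$ to the Dirichlet integral over the annulus. The mixed terms in $r^2\langle v',v\rangle$ do not depend on $r$, so they drop out and
\begin{equation}\label{eq:energy}
\int_{\rho<r<1}|\nabla u_\eta|^2\,dx=\sum_{k\ge0}(1-\rho^{2k+1})\,e_k^2,\qquad
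e_k^2:=k\|a_k\|^2+(k+1)\rho^{-2k-1}\|b_k\|^2.
\end{equation}
Our estimates are expressed through the quantity
\[
A=A(n,\eta):=\frac{\sqrt n\,\gamma_n}{\eta+\rho^n}.
\]

\begin{prop}\label{prop:lower}
Let $s=1+1/n$ with $n\ge1$ an integer. For every core and both choices of $D$,
\[
E_\eta\ge\frac{1-\rho}{18}\,\eta A^2.
\]
\end{prop}

\begin{proof}
Since $ns=n+1$, the number $\alpha_n$ is purely imaginary and $|\alpha_n|\le(2n+1)\eta$. Also $|m-\sigma|\le4$, $\|a_n\|\le e_n/\sqrt n$ and $\|b_n\|\le\rho^ne_n/\sqrt n$. So \eqref{eq:outer} gives
\[
(2n+1)\gamma_n\le\bigl((2n+1)\eta+4(n+1)\rho^n\bigr)\frac{e_n}{\sqrt n},
\]
and hence $A\le3e_n$. The annulus lies in $D$, so $E_\eta\ge\frac\eta2(1-\rho)e_n^2$ by \eqref{eq:energy}.
\end{proof}

\subsection{The structure without a core}

The following is \cite[Theorem 2.2]{LLL}, with a rate.

\begin{theorem}
Let $\Sigma=\emptyset$ and $s=1+1/n$, where $n\ge1$ is fixed and $\gamma_n\ne0$. Then $E_\eta\ge n\gamma_n^2/(18\eta)$, so ALR occurs.
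\end{theorem}

\begin{proof}
Proposition~\ref{prop:lower} applies with every $\rho\in(0,1)$. Let $\rho\to0$.
\end{proof}

\subsection{The structure with an arbitrary core}

\begin{theorem}\label{thm:core}
Let $(\Sigma,\epsilon_c)$ be any core as in \eqref{eq:eps}. Let $s=1+1/n$, where $n=n(\eta)$ is defined by $\rho^n<\eta\le\rho^{n-1}$. If $k\gamma_k^2r_*^{2k}\to\infty$ as $k\to\infty$, then $E_\eta\to\infty$ as $\eta\to0$.
\end{theorem}

\begin{proof}
We have $\eta A^2\ge n\gamma_n^2/(4\eta)\ge\rho\,n\gamma_n^2r_*^{2n}/4$. Apply Proposition~\ref{prop:lower}.
\end{proof}

Suppose that $f$ is a surface density $\sum_k\varphi_k(\hat x)$, $\varphi_k\in H_k$, on $\partial B_\ell$. Then $g_k=-\ell^{1-k}\varphi_k/(2k+1)$, and the hypothesis reads $k^{-1}\|\varphi_k\|^2(r_*/\ell)^{2k}\to\infty$. This is the hypothesis of \cite[Theorem 2.3]{LLL}, and $n(\eta)$ is the integer used there. That theorem therefore follows, with no condition on the regularity or topology of $\Sigma$.

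\section{CALR for the concentric structure}\label{sec:calr}

Now let $\Sigma=B_\rho$, and let $\epsilon_\eta$ equal a scalar constant $\kappa$ in $\Sigma$. In the core, the $k$th component of $u_\eta$ is a multiple of $r^k$. Thus $\sigma\rho\,v'(\rho+)=\kappa k\,v(\rho)$, which is the \emph{inner relation}
\begin{equation}\label{eq:inner}
\beta_kb_k=k(\kappa-\sigma)\rho^{2k+1}a_k,\qquad \beta_k:=-k\kappa-(k+1)\sigma.
\end{equation}
For $k=0$ it gives $b_0=0$, so $e_0=0$ and, by \eqref{eq:trans}, $d_0=0$. For $k\ge1$, \eqref{eq:outer} and \eqref{eq:inner} give
\begin{equation}\label{eq:cramer}
W_ka_k=(2k+1)\beta_k\,g_k,\qquad W_kb_k=(2k+1)k(\kappa-\sigma)\rho^{2k+1}g_k,
\end{equation}
where
\[
W_k=\alpha_k\beta_k+k(k+1)\rho^{2k+1}(m-\sigma)(\kappa-\sigma).
\]
The cloaking structure of \cite{LLL} is
\begin{equation}\label{eq:struct}
\Sigma=B_\rho,\qquad s=1+1/n,\qquad \epsilon_c=s^2,\qquad D=B_1\setminus B_\rho.
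\end{equation}
For it, $\kappa=s^2$ and $m=1$.

\begin{prop}\label{prop:upper}
For the structure \eqref{eq:struct}, all $n\ge1$ and all $0<\eta\le1$,
\[
E_\eta\le C\eta(1+A^2),\qquad |u_\eta(x)-F(x)|\le C\bigl(1+A|x|^{-n}\bigr)\quad(|x|>1).
\]
\end{prop}

\begin{proof}
Let $k\ge1$ and $\delta_k=k+1-ks=1-k/n$. Then $\alpha_k=\delta_k+ik\eta$ and, because $\kappa=s^2$, $\beta_k=s\delta_k-i(k+1)\eta$. Therefore
\begin{equation}\label{eq:squares}
\operatorname{Re}W_k=s\delta_k^2+k(k+1)\eta^2+k(k+1)\rho^{2k+1}\bigl(s(1+s)^2-\eta^2\bigr)\ge cN_k^2,
\end{equation}
where $N_k:=|\delta_k|+k(\eta+\rho^k)$. Both $|\beta_k|$ and $k|\kappa-\sigma|\rho^k$ are at most $CN_k$, so \eqref{eq:cramer} gives
\[
e_k\le Ck^{3/2}\gamma_k/N_k.
\]
For $k=n$ this says $e_n\le CA$. For $k\ne n$ we have $n\le k+|n-k|\le(k+1)|n-k|$. Hence $N_k\ge|\delta_k|\ge1/(k+1)$ and $e_k\le Ck^{5/2}\gamma_k$. The $\gamma_k$ decay exponentially, so $\sum_{k\ne n}e_k\le C$.

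The bound on $E_\eta$ now follows from \eqref{eq:energy}. By \eqref{eq:trans},
\[
\sup|d_k|\le\sqrt k\,\|a_k+b_k-g_k\|\le2e_k+\sqrt k\,\gamma_k,
\]
and summing the exterior series in \eqref{eq:exp} gives the bound on $u_\eta-F$.
\end{proof}

We can now prove the main theorem. The condition $q<r_*$ says precisely that $F|_{B_1}$ has no harmonic continuation to $B_{r_*}$.

\begin{theorem}\label{thm:main}
Let $f\in L^2(\R^3)$ have compact support in $\{|x|>1\}$, and suppose that $q<r_*$. Fix $p\in(q,r_*]$ and take the structure \eqref{eq:struct} with $n=n(\eta)$ defined by
\begin{equation}\label{eq:coupling}
p^{-2n}<\eta\le p^{-2n+2}.
\end{equation}
The set $J=\{k\ge1:\gamma_k\ge p^{-k}\}$ is infinite, and as $\eta\to0$ with $n(\eta)\in J$:
\begin{enumerate}
\item[(i)] $E_\eta\to\infty$;
\item[(ii)] $u_\eta/\sqrt{E_\eta}\to0$ uniformly on $\{|x|\ge t\}$, for every $t>p$;
\item[(iii)] $u_\eta$ is uniformly bounded on $\{|x|\ge t\}$, for every $t>p^2/q$.
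\end{enumerate}
In particular, for any $p$ with $q<p<\sqrt{qr_*}$, the energy blows up, the field stays bounded on $\{|x|\ge r_*\}$, and CALR occurs.
\end{theorem}

\begin{proof}
The set $J$ is infinite by \eqref{eq:q}, since $p>q$. As $\eta>p^{-2n}\ge\rho^n$, for $n\in J$ we have
\[
\eta A^2\ge\frac{n\gamma_n^2}{4\eta}\ge\frac n{4p^2}.
\]
So (i) follows from Proposition~\ref{prop:lower}.

The potential $F$ is bounded, because $f\in L^2$ has compact support and $|x|^{-1}\in L^2_{\rm loc}$. By Proposition~\ref{prop:upper}, $|u_\eta|\le C(1+At^{-n})$ on $\{|x|\ge t\}$ when $t>1$. Proposition~\ref{prop:lower} gives $A\le C\sqrt{E_\eta/\eta}\le Cp^n\sqrt{E_\eta}$, which proves (ii). Finally, $At^{-n}\le\sqrt n\,\gamma_n(p^2/t)^n$, and by \eqref{eq:q} this tends to zero when $t>p^2/q$. This proves (iii).
\end{proof}

The last assertion of Theorem~\ref{thm:main} is \cite[Theorem 3.1]{LLL}, with $J$ as the subsequence $\{n_j\}$. The following remarks justify the form in which we have stated it; they are not used in the proof.

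\begin{remark}[The hypothesis on the source]
The location of the support does not by itself imply resonance. If $f=\Delta\phi$ with $\phi\in C_c^\infty(\{1<|x|<r_*\})$, then $u_\eta=\phi$ and $E_\eta=0$. Thus the non-continuation property invoked in the proof in \cite{LLL} must be assumed.
\end{remark}

\begin{remark}[The subsequence]
If $\gamma_k^{1/k}$ converges, then $J$ contains all large integers and (i)--(iii) hold as $\eta\to0$ without restriction. In general a subsequence is unavoidable. Fix $q\in(1,r_*)$ and unit vectors $Y_j\in H_{k_j}$. Let $f=\Delta\bigl(\zeta\sum_j(r/q)^{k_j}Y_j\bigr)$, where $\zeta\in C_c^\infty(B_q)$ equals $1$ near $\overline{B_1}$. Choose the $k_j$ to increase so fast that $nq^{-2n}\le\rho^{2k_j}$ for $n\ge k_{j+1}$. Since $\eta A^2\le n\gamma_n^2\min\{\eta\rho^{-2n},\eta^{-1}\}$, Proposition~\ref{prop:upper} shows that $E_\eta$ is bounded along $\eta=\rho^{2k_j}$, however $n$ is chosen.
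\end{remark}

\begin{remark}[Sharpness of the radius $p^2/q$]
Under \eqref{eq:coupling} we have $|\beta_n|=(n+1)\eta$ and $cn^2\eta^2\le|W_n|\le Cn^2\eta^2$. So \eqref{eq:cramer} gives $\|a_n\|\ge c\gamma_n/\eta$ and $\|b_n\|\le C\gamma_n$, whence $\|d_n\|\ge(c/\eta-C)\gamma_n$. If $\gamma_k^{1/k}\to1/q$, it follows that
\[
\|(u_\eta-F)(r\,\cdot)\|\ge r^{-n-1}\|d_n\|\to\infty\qquad\text{for }1<r<p^2/q.
\]
An example is a unit charge spread uniformly over a small ball centered at $x_0$, with $1<|x_0|<r_*$, minus a radial unit charge. It has $\gamma_k=(4\pi(2k+1))^{-1/2}|x_0|^{-k-1}$ for $k\ge1$. The coupling in \cite{LLL} is $p=r_*$, for which $p^2/q>r_*$. With that coupling CALR still occurs, by (i) and (ii), but boundedness on $\{|x|>r_*\}$ fails for this source.
\end{remark}

We end with the non-resonance statements. The first theorem contains \cite[Theorems 3.2 and 3.3]{LLL}, and the second is \cite[Theorem 2.1]{LLL}. We do not treat the further variant in \cite[Section 2.4]{LLL}, where $\epsilon_c=1$ and $s>1$.

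\begin{theorem}
Consider the structure \eqref{eq:struct}. If $n$ is fixed, then $E_\eta=O(\eta)$. If $q>r_*$, and in particular if $f$ is supported in $\{|x|>r_*\}$, then $E_\eta$ is bounded uniformly in $n$ and $\eta$.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:upper}. In the first case $A\le\sqrt n\,\gamma_n\rho^{-n}$. In the second, $(\eta+\rho^n)^2\ge4\eta\rho^n$ gives $\eta A^2\le n\gamma_n^2r_*^{2n}/4$, which is bounded by \eqref{eq:q}.
\end{proof}

\begin{theorem}
If $\Sigma=B_\rho$, $\epsilon_c=s=1$ and $D=\R^3$, then $E_\eta=O(\eta)$.
\end{theorem}

\begin{proof}
Here $\kappa=m=1+i\eta$ and $\alpha_k=\overline{\beta_k}=1+i(2k+1)\eta$. Hence
\[
W_k=|\beta_k|^2+4k(k+1)\rho^{2k+1}\ge|\beta_k|\ge1,
\]
and \eqref{eq:cramer} gives $e_k\le Ck^{5/2}\gamma_k$. The Dirichlet integrals of $u_\eta$ over the shell and the core are at most $\sum e_k^2$ and $2\sum e_k^2$, respectively. That of $u_\eta-F/m$ over the matrix is $\sum(k+1)\|d_k\|^2$, which is bounded by \eqref{eq:trans}. Since $\nabla F\in L^2(\R^3)$, we conclude that $\int_{\R^3}|\nabla u_\eta|^2\le C$.
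\end{proof}

\end{document}
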